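# Geometrostatic Manifolds of Small ADM Mass and Large Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $n\ge 3$ we construct vacuum black hole exteriors whose ADM masses tend to zero and whose distances converge to Euclidean distances, but whose volumes diverge and which have no intrinsic flat convergent subsequence. For $n\ge4$ they are the outermost regions of geometrostatic manifolds.

## 1. Introduction

An uncharged geometrostatic manifold of dimension $n\ge3$ is a manifold
$$
\big(\mathbb R^n\setminus P,\ u^{4/(n-2)}\delta\big),\qquad u(x)=1+\sum_{p\in P}\frac{\alpha_p}{|x-p|^{n-2}},\tag{1.1}
$$
where $P$ is finite, $\alpha_p>0$, and $\delta$ is the Euclidean metric. These are the many black hole solutions of the time symmetric vacuum constraint $R_g=0$ studied by Brill and Lindquist [BL]. The ADM mass of the end $|x|\to\infty$ is $2\sum\alpha_p$. The part of the manifold lying outside all closed minimal hypersurfaces is its *outermost region*. Throughout, $B_R$ is the closed Euclidean ball of radius $R$ about $0$.

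The Positive Mass Theorem [SY] characterizes Euclidean space as the only complete asymptotically flat manifold with nonnegative scalar curvature and zero mass. Its stability is studied in the following class.

**Definition 1.1.** Let $\mathcal M$ be the class of asymptotically flat manifolds with nonnegative scalar curvature and no interior closed minimal hypersurfaces, whose boundary is either empty or minimal and outward minimizing.

Lee and Sormani [LS] conjectured that manifolds in $\mathcal M$ with mass tending to zero converge to Euclidean space in the pointed intrinsic flat sense, for base points that do not fall down wells. The conjecture is stated in all dimensions in [HLS, Conjecture 1.1]. A version that includes convergence of volume appears in the recent survey [S, Conjecture 1.5]. It holds under rotational symmetry [LS] and for a class of graphs [HLS, HLP]. Sormani and Stavrov [SS] proved it for three dimensional geometrostatic manifolds whose mass is small compared to the separation between the points of $P$, under a mild condition on how these points accumulate. In full generality one has measured Gromov–Hausdorff convergence after cutting out a set with small boundary area. This is due to Dong and Song [DS] for $n=3$ and to Wang and Zhang [WZ] for all $n$.

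Kazaras and Xu [KX2] disproved the conjecture in dimension three by making a circle very short. Their sequence does converge in the intrinsic flat sense, but the limit is Euclidean space with the circle pulled to a point. This leaves three questions.

- Do small mass and bounded diameter control volume, so that at least some intrinsic flat limit exists?
- Does the conjecture hold once shortcuts are excluded?
- Does it hold for vacuum data, or at least for all geometrostatic manifolds?

We answer the first two questions negatively in every dimension, using vacuum data. For $n\ge4$ the examples are geometrostatic.

**Theorem 1.2.** *Let $n\ge3$ and $v\in(0,\infty]$. There are scalar flat manifolds $(M_j',g_j)\in\mathcal M$, each obtained from $\mathbb R^n$ by removing finitely many smooth open balls, such that the removed sets shrink to the origin and the following hold for every $R>0$. Write $\Omega_j(R)=M'_j\cap B_R$.*

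1. *$m_{ADM}(M_j',g_j)\to0$, and $g_j\to\delta$ uniformly with all derivatives outside every neighborhood of the origin.*
2. *The distance $d_j$ of $\Omega_j(R)$ satisfies $\sup\big|d_j(x,y)-|x-y|\big|\to0$. In particular $\Omega_j(R)\to B_R$ in the Gromov–Hausdorff sense.*
3. *$\operatorname{Vol}(\Omega_j(R))\to\operatorname{Vol}(B_R)+v$.*
4. *If $v=\infty$, then $d_{\mathcal F}(\Omega_j(R),Y)\to\infty$ for every precompact integral current space $Y$ of dimension $n$. The same holds for the geodesic balls of radius $D$ about any fixed point $o\ne0$, for almost every $D>|o|$.*
5. *If $v<\infty$, then $d_{\mathcal F}(\Omega_j(R),B_R)\to0$.*

*If $n\ge4$, each $M'_j$ is the outermost region of a geometrostatic manifold (1.1).*

Intrinsic flat convergence was brought into this problem because thin wells destroy Gromov–Hausdorff convergence. Theorem 1.2 shows that the reverse also happens, and that no change of the limit space can repair the conjecture. The case $v<\infty$ shows that convergence of volume is a separate matter: it can fail even when both kinds of convergence to Euclidean space hold. The theorem also shows that the sets removed in [DS, WZ] admit no volume bound, even in vacuum and with bounded diameter.

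We first build smooth examples containing matter, and then replace the matter by many small black holes. The main difficulty at both stages is to show that no horizon forms around the large volume. We do this with vector fields. For a hyperplane $\Pi\subset T_xM$ with orthonormal basis $e_i$, put $\operatorname{div}^g_\Pi V=\sum g(\nabla_{e_i}V,e_i)$. We call $V$ *expanding* at $x$ if this is positive for every $\Pi$.

**Definition 1.3.** A *cloud* is a smooth metric $g$ on $\mathbb R^n$ such that

- $R_g\ge0$;
- $g=U^{4/(n-2)}\delta$ on $\{|x|\ge1\}$, where $U$ is harmonic, $1\le U\le2$, and $U\to1$ at infinity;
- some smooth vector field is expanding at every point.

**Theorem 1.4.** *Let $g$ be a cloud. For all small $h>0$ there are a finite set $P\subset B_{3/2}$ and a positive function $w$ on $\mathbb R^n\setminus P$, tending to $1$ at infinity, such that $g_h=w^{4/(n-2)}g$ is complete and scalar flat and has the following properties.*

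1. *There are disjoint closed balls $D_p\subset B_2$, with $p\in P$ interior to $D_p$, whose boundaries $\Sigma_p$ are minimal. The image of every closed connected immersed minimal hypersurface is one of the $\Sigma_p$. The region $M'=\mathbb R^n\setminus\bigcup\operatorname{int}D_p$ belongs to $\mathcal M$.*
2. *On $M'$ we have $\frac12\le w\le3$. Intrinsic diameters satisfy $\operatorname{diam}(M'\cap B_2,g_h)\le18\operatorname{diam}(B_2,g)$.*
3. *As $h\to0$, $\operatorname{Area}_{g_h}(\partial M')\to0$, $\operatorname{Vol}_g(\mathbb R^n\setminus M')\to0$, and $\operatorname{Vol}_{g_h}(M'\cap B_2)\to\operatorname{Vol}_g(B_2)$.*
4. *If $g$ is pointwise conformal to $\delta$, then $g_h$ is geometrostatic.*

Discretizations of this kind were studied by Benko and Stavrov [BS] for conformally flat metrics in dimension three. They proved existence and uniqueness of the minimal surface near each source. What we need in addition is the global exclusion of all other minimal hypersurfaces, on an arbitrary cloud. Part (1) also verifies, for these configurations, the conjecture in [SS] that every horizon component surrounds a point of $P$. We do not address that conjecture in general, and our three dimensional examples are not conformally flat.

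The clouds are constructed in Section 2. Theorem 1.4 is proven in Section 3, and Theorem 1.2 in Section 4.

## 2. Examples

A closed immersed minimal hypersurface $\Sigma$ satisfies
$$
\int_\Sigma\operatorname{div}_{T\Sigma}V=0\tag{2.1}
$$
for every smooth $V$, so a cloud contains none. Since $\operatorname{div}^g_\Pi V=\frac12\operatorname{tr}_\Pi\mathcal L_Vg$, a conformal change $\hat g=w^{4/(n-2)}g$ gives
$$
\operatorname{div}^{\hat g}_\Pi V=\operatorname{div}^g_\Pi V+\beta\,V(\log w),\qquad\beta=\frac{2(n-1)}{n-2}.\tag{2.2}
$$

**Definition 2.1.** A *rod* in a cloud is an open set $A\subset B_1$ with coordinates $z$ identifying it with $(0,J\ell)\times(0,\ell)^{n-1}$, where $J\in\mathbb N$ and $0<\ell\le1$, such that $g\ge|dz|^2$ on $A$. Its *size* is $S=J\ell^{n+1}$.

**Proposition 2.2.** *For each $n\ge3$ there are clouds containing rods of arbitrarily large size, for which $\operatorname{diam}(B_2,g)$ is bounded by a constant depending only on $n$. For $n\ge4$ they are pointwise conformal to $\delta$.*

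We prove this in the next two examples.

### Example 2.3: A spindle in dimension $n\ge4$

When $n\ge4$, a thin source along a closed curve is hidden behind a horizon [DL]. We use instead a source along a segment, whose ends fade out so gradually that a mean convex hypersurface can slide along it from one end to the other.

Write $x=(t,y)\in\mathbb R\times\mathbb R^{n-1}$ and fix
$$
k=4n+6,\qquad\tau=1-\frac1k,\qquad\theta=\frac{(n-2)\tau}2 .
$$
Since $n\ge4$, we have $\theta\le n-3$. For small $\varepsilon>0$ put
$$
Q=\varepsilon^2+t^{2k}+|y|^2,\qquad s=\varepsilon^{2/k},\qquad r=\varepsilon^{3/k}.
$$
In this example constants depend only on $n$, and $o(1)$ refers to $\varepsilon\to0$.

*The metric.* On $B_{1/2}$ we have $\Delta Q\ge2(n-1)$ and $|\nabla Q|^2=4|y|^2+4k^2t^{4k-2}\le4Q$. Hence
$$
\Delta Q^{-\theta/2}\le\theta(\theta-n+3)\,Q^{-\theta/2-1}\le0 .
$$
Fix a cutoff $0\le\chi\le1$ supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. Outside $B_{1/4}$ the function $Q$ is bounded below independently of $\varepsilon$, so $|\Delta(\chi Q^{-\theta/2})|\le C_0$ there. Let $\psi>0$ be the decaying solution of $-\Delta\psi=\rho$, where $\rho\ge0$ is a fixed smooth function supported in $B_1$ with $\rho\ge C_0$ on $B_{1/2}$. Define
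$$
u=1+u_0+r^\theta\psi,\qquad u_0=r^\theta\chi Q^{-\theta/2},\qquad g=u^{4/(n-2)}\delta .
$$
Then $u$ is superharmonic, so $R_g\ge0$. Outside $B_1$ it is harmonic, and it lies between $1$ and $2$ there when $\varepsilon$ is small.

*The expanding field.* Let
$$
F=\frac ts+\frac{|y|^2}{2s^2},\qquad V=s^2\nabla e^F=e^FX,\qquad X=s\,\partial_t+y\cdot\nabla_y .
$$
Put $\sigma=|y|/s$. The Euclidean derivative $e^{-F}\nabla V$ is symmetric. It has the eigenvalue $1$ with multiplicity $n-2$, together with the eigenvalues of
$$
\begin{pmatrix}1&\sigma\\ \sigma&1+\sigma^2\end{pmatrix}.
$$
These are positive with product $1$, and the smaller one, $\lambda_-$, is at least $1-\sigma$. Thus $\operatorname{div}^\delta_\Pi V\ge e^F(n-2+\lambda_-)$ for every $\Pi$.

Since $|t|^{2k-1}\le Q^{1-1/(2k)}\le\varepsilon^{-1/k}Q$, we have
$$
XQ=2|y|^2+2ks\,t^{2k-1}\le2(1+k\varepsilon^{1/k})Q .
$$
The functions $X\psi$ and $Q^{-\theta/2}X\chi$ are uniformly bounded on $\mathbb R^n$. Therefore $X\log u\ge-\theta u_0/u-o(1)$. As $\beta\theta=(n-1)\tau$, formula (2.2) gives
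$$
e^{-F}\operatorname{div}^g_\Pi V\ge n-2+\lambda_--(n-1)\tau\,\frac{u_0}u-o(1).
$$
Where $\sigma\le1/k$, we use $u_0\le u$ to bound the right side below by $(n-2)/k-o(1)$. Where $\sigma\ge1/k$, we have $u_0\le(kr/s)^\theta=o(1)$, so the right side is at least $n-2-o(1)$. Hence $g$ is a cloud for small $\varepsilon$.

*The diameter.* We have $u^{2/(n-2)}\le C(1+|y|^{-\tau})$ with $\tau<1$. Any point of $B_2$ can therefore be joined to $\partial B_2$ by a path of bounded length, by moving radially outward in $y$. The sphere $\partial B_2$ has bounded diameter.

*The rod.* Let $J=\lfloor\varepsilon^{1/k-1}\rfloor$ and $A=(0,J\varepsilon)\times(0,\varepsilon)^{n-1}$. On $A$ we have $Q\le(n+1)\varepsilon^2$, and so $u^{2/(n-2)}\ge c(r/\varepsilon)^\tau$ with $0<c\le1$. The coordinates $z=c(r/\varepsilon)^\tau x$ make $A$ a rod with $\ell=c\,\varepsilon^{1/k}r^\tau\in[c\,\varepsilon^{4/k},1]$. Its size is
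$$
S\ge c'\varepsilon^{-1+(4n+5)/k}=c'\varepsilon^{-1/k}\longrightarrow\infty .
$$

### Example 2.4: A long but shallow well in dimension three

We take a long cylindrical well and shorten one line running down its side. The logarithmic profile that does this is a version of the drawstring of Kazaras and Xu [KX1, KX2], which was inspired by work of Lee, Naber and Neumayer [LNN]. Interpolating between cross sections with a fixed area form is an idea of Mantoulidis and Schoen [MS].

*The cross section.* On $S^2$ use coordinates $s\in[0,2]$ and $\vartheta\in\mathbb R/2\pi\mathbb Z$, and consider metrics
$$
\gamma=G(s)^{-1}ds^2+G(s)\,d\vartheta^2 .
$$
Such a metric is smooth if $G$ is smooth on $[0,2]$, positive inside, and satisfies $G(0)=G(2)=0$ and $G'(0)=-G'(2)=2$. Its area form is $ds\,d\vartheta$, its Gauss curvature is $K=-G''/2$, and $\Delta N=(GN')'$ for $N=N(s)$. The unit sphere corresponds to $G_0=s(2-s)$.

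For $q_0\ge2$ and $\varepsilon>0$ put
$$
q=q_0+\log\frac{2+\varepsilon}{s+\varepsilon},\qquad N_1=\frac{q_0}q,\qquad E=\frac{(sN_1')'}{N_1}.
$$
The function $sN_1'=q_0q^{-2}\,s/(s+\varepsilon)$ is increasing, so $E\ge0$. Since $N_1'/N_1=1/(q(s+\varepsilon))$, integration by parts gives
$$
\int_0^2E\,ds\le\frac1{q_0}+\int_0^2\frac{ds}{q^2(s+\varepsilon)}\le\frac2{q_0}.
$$
Let $K_1$ be the sum of $2E$ and the affine function for which $\int_0^2K_1\,ds=\int_0^2sK_1\,ds=2$. This affine function tends to $1$ as $q_0\to\infty$, uniformly in $\varepsilon$. Fix $q_0$ so that $K_1\ge2E+\frac12$ for all $\varepsilon$.

Define $G_1$ by $G_1''=-2K_1$, $G_1(0)=0$, $G_1'(0)=2$. The two integral conditions give $G_1(2)=0$ and $G_1'(2)=-2$. Both $G_1$ and $G_1-\frac12G_0$ are concave, so
$$
\tfrac12G_0\le G_1\le2\min(s,2-s)\le2G_0 .\tag{2.3}
$$
Concavity also shows that $G_1/s$ is decreasing and at most $2$. In the metric defined by $G_1$ we therefore have
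$$
\Delta N_1=\frac{G_1}s(sN_1')'+\Big(\frac{G_1}s\Big)'sN_1'\le2EN_1\le\big(K_1-\tfrac12\big)N_1 .\tag{2.4}
$$
Given $J\in\mathbb N$, choose $\varepsilon$ so small that $N_1(0)\le1/J$.

*The cylinder.* Consider a metric $N^2dt^2+\gamma_t$, where $G$ and $N$ may also depend on $t$. Its slices are minimal, and the Gauss and second variation formulas give
$$
R=2K-\frac{2\Delta N}N-\frac{(\partial_t\log G)^2}{2N^2}.
$$
Fix a smooth $\xi:[0,2]\to[0,1]$ with $|\xi'|\le1$, equal to $0$ near $0$ and to $1$ near $2$. Join the following pieces in order.

- On a $t$-interval of length $2$, take $N=1$ and $G=(1-\xi)G_0+\xi G_1$. Here $K\ge\frac12$, and $|\partial_t\log G|\le1$ by (2.3). So $R\ge\frac12$.
- On an interval of length $2$, take $G=G_1$ and $N=1-\xi+\xi N_1$. The inequality $\Delta N\le(K_1-\frac12)N$ is linear in $N$ and holds for $1$ and for $N_1$, by (2.4). So $R\ge1$.
- On an interval of length $J$, take $G=G_1$ and $N=N_1$. Again $R\ge1$.
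- Finish with the mirror images of the first two pieces.

This is a metric with $R\ge\frac12$ on $I\times S^2$, where $I=[t_0,t_1]$. Near both ends it is the round unit cylinder.

*The cap and the end.* Outside $I$ we use $dt^2+f(t)^2\gamma_{\rm round}$, for which $R=2(1-f'^2-2ff'')/f^2$. On $[0,t_0]$ take a fixed concave, strictly increasing $f$ which equals $\frac12\sin2t$ near $0$ and joins the constant $1$ smoothly at $t_0$. There $R>0$. For $t\ge t_1$ solve
$$
2ff''=\zeta(t-t_1)(1-f'^2),\qquad f(t_1)=1,\quad f'(t_1)=0 .
$$
Here $\zeta$ is a fixed smooth nondecreasing function that vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Then $0<f'<1$ for $t>t_1$ and $R\ge0$, with $R>0$ near $t_1$. On $\{t\ge t_1+1\}$ the metric is part of a fixed Schwarzschild exterior.

Set $f=1$ on $I$. Choose a smooth function of $t$, compactly supported in a neighborhood of $I$ in $(0,\infty)$ on which $R>0$, whose derivative is positive on $I$. Add a small positive multiple of it to $f$. If the multiple is small enough, depending on $J$, the metric
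$$
g=N^2dt^2+f^2\gamma_t
$$
still has $R\ge0$, and now $f'>0$ for all $t$. Every slice then has positive mean curvature $2f'/(fN)$.

*The expanding field.* The function $b=t^2/2$ is smooth and proper, and it is strictly convex at the tip of the cap. For every tangent plane $\Pi$, either $db|_\Pi\neq0$ or $\operatorname{tr}_\Pi\operatorname{Hess}b>0$. By compactness of the sublevel sets, there is a smooth function $\kappa$ such that
$$
\operatorname{tr}_\Pi\operatorname{Hess}b+\kappa(b)\,\big|db|_\Pi\big|^2>0
$$
for all $\Pi$. So $V=\exp\big(\int_0^b\kappa\big)\nabla b$ is expanding.

After a rescaling independent of $J$, identify the manifold with $\mathbb R^3$ so that $\{t\ge t_1+1\}$ becomes $\{|x|\ge1\}$ in isotropic coordinates. Then $g$ is a cloud.

*The diameter and the rod.* The slices in $B_2$ have bounded diameter by (2.3). The line $s=0$ meets all of them and has bounded length, because $JN_1(0)\le1$. So $\operatorname{diam}(B_2,g)$ is bounded independently of $J$.

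On the piece of length $J$, where $\frac12<s<\frac32$ and $0<\vartheta<1$, we have $N_1\ge\frac12$ and $\frac38\le G_1\le2$. This set is a rod of size $cJ$, with $c>0$ independent of $J$.

This completes the proof of Proposition 2.2. ∎

## 3. Minimal Surfaces

We now prove Theorem 1.4. Subsection 3.1 defines $g_h$. Subsection 3.2 confines all closed minimal hypersurfaces to tiny balls about the points of $P$, and Subsection 3.3 shows that each ball contains exactly one.

Fix a cloud $g$ with expanding field $V$. Constants may depend on $g$ and $V$, but not on $h$ or $p$, and $o(1)$ refers to $h\to0$. Distances, gradients and the balls $B(p,\cdot)$ are those of $g$.

### 3.1. Replacing the Matter by Point Sources

Let $L=-\Delta_g+c_nR_g$ with $c_n=\frac{n-2}{4(n-1)}$. Since $R_g\ge0$, the operator $L$ has a positive Green's function $\mathcal G$ decaying at infinity. We use its standard estimates on compact sets, where $d=d(x,y)$ and $\kappa_n>0$ is a dimensional constant:
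$$
\mathcal G=\kappa_nd^{2-n}+O(d^{3-n}),\qquad\nabla_x\mathcal G=\kappa_n\nabla_xd^{2-n}+O(d^{2-n}),\qquad|\nabla_x\nabla_y\mathcal G|\le Cd^{-n}.
$$
The measure $\mu=c_nR_g\,d\mathrm{vol}_g$ is supported in $B_1$. The function $w_0=1-\int\mathcal G(\cdot,y)\,d\mu(y)$ solves $Lw_0=0$ and tends to $1$ at infinity. It is positive by the maximum principle.

Tile $\mathbb R^n$ by coordinate cubes $Q_p$ of side $h$ with centers $p$. Let $P$ be the set of centers with $\mu(Q_p)>0$, and define
$$
w=w_0+\sum_{p\in P}\mu(Q_p)\,\mathcal G(\cdot,p),\qquad a_p^{n-2}=\kappa_n\mu(Q_p)\le Ch^n .
$$
Then $Lw=0$ off $P$, so $g_h$ is scalar flat, and it is complete. If $g=u^{4/(n-2)}\delta$, then $uw$ is a positive Euclidean harmonic function off $P$. It has a pole at each point of $P$ and tends to $1$ at infinity. By Bôcher's theorem it has the form (1.1). This proves part (4).

**Lemma 3.1.** *For $x\in Q_p$ in a fixed compact set, $w=1+\mu(Q_p)\mathcal G(\cdot,p)+e$, where $|e|+|\nabla e|\le Ch\log(1/h)$.*

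*Proof.* We have
$$
e(x)=\sum_{p'\ne p}\int_{Q_{p'}}\big(\mathcal G(x,p')-\mathcal G(x,y)\big)\,d\mu(y)-\int_{Q_p}\mathcal G(x,y)\,d\mu(y).
$$
The density of $\mu$ is bounded, and $d(x,p')\ge ch$ for $p'\ne p$. So the cubes within distance $Ch$ of $x$ contribute $O(h)$ to $|e|+|\nabla e|$. Any other cube contributes at most $Ch^{n+1}d(x,p')^{-n}$, and these terms sum to $O(h\log(1/h))$. ∎

Outside $B_2$ the function $U(w-1)$ is Euclidean harmonic and decays. By the lemma and the maximum principle, $w\to1$ uniformly there. It follows that $|Uw-1|+|x||\nabla(Uw)|\le C|x|^{2-n}$ for $|x|\ge3$. Hence there is $R_0$, independent of $h$, such that all coordinate spheres of radius at least $R_0$ are strictly mean convex for $g_h$. Every closed minimal hypersurface therefore lies in $B_{R_0}$.

From now on we work in $B_{R_0+1}$. There $\operatorname{div}^g_\Pi V\ge c_0>0$ for all $\Pi$.

Fix $\varrho=ch$ so that $B(p,3\varrho)\subset Q_p$. Near $p\in P$ write $d=d(\cdot,p)$ and $T=(a_p/d)^{n-2}$. Lemma 3.1 gives
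$$
|\nabla\log w|\le Ch^nd^{1-n}+o(1)\quad\text{on }B(p,\varrho),\qquad|\nabla\log w|=o(1)\quad\text{off }\bigcup_{p\in P}B(p,\varrho).\tag{3.1}
$$
It also gives, uniformly on $B(p,\varrho)$,
$$
w=(1+T)(1+o(1)),\qquad d\,\partial_d\log w=-\frac{(n-2)T}{1+T}+o(1).\tag{3.2}
$$

### 3.2. Every Minimal Surface is Near One Point

**Proposition 3.2.** *There is a constant $K$ such that, for small $h$ and $b=Kh^{n/(n-2)}$, there is a smooth vector field on $B_{R_0+1}$ which vanishes on $\bigcup_{p\in P}\overline{B(p,b)}$ and is $g_h$-expanding everywhere else. Moreover $b\ge4a_p$ for all $p$.*

*Proof.* We cut $V$ off near each $p$ and compensate with a radial field. The radial field decays fast enough to be discarded before it reaches the next point of $P$.

Let $\nu=n-\frac94>0$. Let $\Theta$ be smooth and nondecreasing, vanishing exactly on $(-\infty,1]$ and equal to $1$ on $[2,\infty)$. On $B(p,2\varrho)$ define
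$$
Y=\varphi(d)\nabla d,\qquad\varphi(d)=\Theta(d/b)\,(b/d)^\nu .
$$
Then $\varphi'\ge-\nu\varphi/d$. Let $\omega\in[0,1]$ be the squared length of the projection of $\nabla d$ to $\Pi$. We find
$$
\operatorname{div}^g_\Pi Y\ge\varphi'\omega+\frac\varphi d\,(n-1-\omega-Cd)\ge\frac\varphi d\,(n-2-\nu-Cd)=\frac\varphi d\Big(\frac14-Cd\Big).
$$
For $b\le d\le\varrho$, (3.1) gives $d\,|\nabla\log w|\le CK^{2-n}+o(1)$. Fix $K$ large, in particular so that $b\ge4a_p$. By (2.2), for small $h$,
$$
\operatorname{div}^{g_h}_\Pi Y\ge\frac{\varphi}{8d}\qquad\text{for }b\le d\le\varrho .\tag{3.3}
$$

For small $h$ we have $4b<\varrho$. The field $\Theta(d/2b)V$ vanishes for $d\le2b$. The gradient of the cutoff is $O(1/b)$ and is supported where $2b\le d\le4b$. Combining this with (2.2) and (3.1), we obtain for $2b\le d\le\varrho$
$$
\operatorname{div}^{g_h}_\Pi\big(\Theta(d/2b)V\big)\ge\Theta(d/2b)\,(c_0-o(1))-C_1\frac{b^{n-2}}{d^{n-1}}\ge-C_1\frac\varphi d .\tag{3.4}
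$$
The last step uses $\varphi=(b/d)^\nu\ge(b/d)^{n-2}$ in this range.

Now define
$$
V_h=\Theta(d/2b)\,V+9C_1\big(1-\Theta(d/\varrho)\big)Y\quad\text{on each }B(p,2\varrho),
$$
and $V_h=V$ elsewhere. This field is smooth and vanishes for $d\le b$. By (3.3) and (3.4) it is expanding for $b<d\le\varrho$.

For $\varrho\le d\le2\varrho$, the field $V_h-V$ has $C^1$ norm at most
$$
C\varrho^{-1}(b/\varrho)^\nu\le Ch^{\frac{2\nu}{n-2}-1}\le Ch^{1/2}.
$$
So outside the balls $B(p,\varrho)$, (2.2) and (3.1) give $\operatorname{div}^{g_h}_\Pi V_h\ge c_0-o(1)>0$. ∎

By (2.1), every closed connected immersed minimal hypersurface lies in a single punctured ball $\overline{B(p,b)}\setminus\{p\}$.

### 3.3. Each Point Carries Exactly One Minimal Surface

In normal coordinates at $p$, scaled by $a_p$, the metric $a_p^{-2}g_h$ converges on $\{\frac14\le|z|\le4\}$ to the Schwarzschild metric
$$
(1+|z|^{2-n})^{4/(n-2)}\delta .
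$$
The convergence is uniform in $p$ by (3.2). It is smooth by elliptic estimates for $Lw=0$.

In the limit metric the unit sphere is totally geodesic, and the Ricci curvature in its normal direction $\mathbf n$ is negative. Its Jacobi operator is therefore invertible. The implicit function theorem gives a $g_h$-minimal sphere $\Sigma_p=\partial D_p$, which converges smoothly to the unit sphere in these coordinates.

The hypersurfaces parallel to $\Sigma_p$ at signed distance $t$ satisfy $\partial_tH=-|\mathrm{II}|^2-\operatorname{Ric}(\mathbf n,\mathbf n)$. In the rescaled metric this is positive on an interval $|t|\le t_*$ independent of $h$ and $p$. So their mean curvature has the sign of $t$. For some fixed $\eta>0$ and all small $h$, they cover the annulus
$$
\mathcal A_p=\{(1-\eta)a_p\le d\le(1+\eta)a_p\}.
$$

By (3.2), the $g_h$-mean curvature of a level set of $d$ in $B(p,\varrho)$ is a positive multiple of
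$$
\frac{1-T}{1+T}+o(1).
$$
For small $h$ it is positive when $d\ge(1+\eta)a_p$ and negative when $d\le(1-\eta)a_p$.

Let $\Sigma\subset\overline{B(p,b)}\setminus\{p\}$ be closed and minimal. The maximum principle at the extrema of $d$ on $\Sigma$ shows that $\Sigma\subset\mathcal A_p$. Applied at the extrema of $t$, it shows that $t=0$ on $\Sigma$. So the image of $\Sigma$ is $\Sigma_p$.

### 3.4. Proof of Theorem 1.4

For part (1) it remains to show that $\partial M'$ is outward minimizing. By the divergence theorem, cutting a set off along a leaf of a mean convex foliation does not increase its perimeter, provided the discarded part lies in the foliated region. So there is a set $W\subset B_{R_0}$ of least perimeter among bounded sets containing $\bigcup D_p$.

Since $V_h$ vanishes near $\bigcup D_p$, the first variation of the perimeter of $W$ along $V_h$ is zero. By Proposition 3.2, the boundary of $W$, and hence $W$ itself, lies in $\bigcup\overline{B(p,b)}$. Cutting along the two foliations of Subsection 3.3 reduces $W$ to $\bigcup D_p$ without increasing its perimeter. This proves (1).

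On $M'\cap B(p,\varrho)$ we have $T\le1+o(1)$. So $\frac12\le w\le3$ on $M'$, by (3.2) and Lemma 3.1. Each $\Sigma_p$ is nearly round, so any two of its points are joined within $\Sigma_p$ by a path of $g$-length at most twice their $g$-distance. Given a path in $B_2$ between points of $M'$, successively replace the portion between its first entry into and last exit from a ball $D_p$ by such a path. The $g$-length at most doubles, and $w^{2/(n-2)}\le9$. This proves (2).

Finally, $\#P\le Ch^{-n}$, so
$$
\operatorname{Area}_{g_h}(\partial M')\le C\sum_pa_p^{n-1}\le Ch^{n/(n-2)}\to0 .
$$
The balls $B(p,h^{(n-1)/(n-2)})$ contain the $D_p$ and have total $g$-volume $o(1)$. Outside them $w\to1$ uniformly, by Lemma 3.1. Since $w\le3$ on $M'$, part (3) follows. ∎

## 4. Failure of Almost Rigidity

### 4.1. A Review of Intrinsic Flat Convergence

An $n$-dimensional current $T$ on a complete metric space $Z$, in the sense of Ambrosio and Kirchheim [AK], acts on tuples $(f,\pi)=(f,\pi_1,\dots,\pi_n)$ of Lipschitz functions with $f$ bounded. It satisfies
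$$
|T(f,\pi)|\le\sup|f|\,\prod_i\operatorname{Lip}(\pi_i)\,\mathbf M(T).
$$
The boundary of an $(n+1)$-dimensional current $T'$ is given by $\partial T'(f,\pi)=T'(1,f,\pi)$. A compact oriented Riemannian manifold carries the current $\int f\,d\pi_1\wedge\dots\wedge d\pi_n$, whose mass is its volume.

The intrinsic flat distance $d_{\mathcal F}$ of Sormani and Wenger [SW] between two integral current spaces is the infimum of $\mathbf M(T_1)+\mathbf M(T_2)$. It is taken over all distance preserving embeddings into a common complete space $Z$, and all integral currents $T_1,T_2$ such that the difference of the two pushed forward currents is $T_1+\partial T_2$.

Lipschitz functions extend to $Z$ with the same Lipschitz constant and the same supremum. So a space $X$ with current $T$ satisfies
$$
|T(f,\pi)|\le\max\{\sup|f|,\operatorname{Lip}f\}\,\prod_i\operatorname{Lip}(\pi_i)\;d_{\mathcal F}(X,\mathbf 0),\tag{4.1}
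$$
where $\mathbf 0$ is the zero space.

We also use two theorems about sequences of integral currents with bounded mass and bounded boundary mass. In a compact metric space, a subsequence converges weakly to an integral current [AK]. In a Banach space, weak convergence to an integral current implies convergence in the flat distance [W].

### 4.2. Choosing the Sequence

Take clouds $\tilde g_j$ from Proposition 2.2, with rods $A_j$ of size $S_j=J_j\ell_j^{n+1}\to\infty$. From now on constants are independent of $j$.

Fix smooth functions $f^0\ge0$ and $\pi^0_1,\dots,\pi^0_n$, compactly supported in $(0,1)^n$, such that $f^0\not\equiv0$ and $\pi^0_i=z_i$ near the support of $f^0$. Divide $A_j$ into $J_j$ cubes of side $\ell_j$. On each cube place translates of $\ell_jf^0(z/\ell_j)$ and $\ell_j\pi_i^0(z/\ell_j)$, and extend by zero outside $A_j$. Since $\tilde g_j\ge|dz|^2$, the resulting functions $f,\pi_i$ are $C$-Lipschitz for $\tilde g_j$. They satisfy
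$$
0\le f\le C,\qquad f\,d\pi_1\wedge\dots\wedge d\pi_n=f\,dz,\qquad\int_{A_j}f\,dz=cS_j .
$$

Apply Theorem 1.4 to $\tilde g_j$, and call the outermost region $(\hat M_j,\hat g_j)$. By part (3) of that theorem we can take $h$ so small that
$$
\int_{A_j\cap\hat M_j}f\,dz\ge\frac c2S_j,\qquad v_j:=\operatorname{Vol}_{\hat g_j}(\hat M_j\cap B_2)\ge\frac12S_j,\qquad\operatorname{Area}(\partial\hat M_j)\le1 .\tag{4.2}
$$
Define
$$
\lambda_j=S_j^{-1/(2n+2)}\quad\text{if }v=\infty,\qquad\lambda_j=(v/v_j)^{1/n}\quad\text{if }v<\infty .
$$
In both cases $\lambda_j\to0$ and $\lambda_j^nv_j\to v$.

Let $(M_j',g_j)$ be $(\hat M_j,\lambda_j^2\hat g_j)$, carried by the dilation $x\mapsto\lambda_jx$. It is scalar flat and belongs to $\mathcal M$. For $n\ge4$ it is the outermost region of a geometrostatic manifold.

### 4.3. Estimating Mass, Lengths and Volumes

On $\{|x|\ge2\lambda_j\}$ we have $g_j=W_j^{4/(n-2)}\delta$, where $W_j$ is harmonic, $\frac12\le W_j\le6$, and $W_j\to1$ at infinity. The maximum principle gives
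$$
|W_j-1|\le5\,(2\lambda_j/|x|)^{n-2}.
$$
Thus the ADM mass is $O(\lambda_j^{n-2})$, and $g_j\to\delta$ with all derivatives outside every neighborhood of the origin. This proves part (1) of Theorem 1.2.

Let $r_j=\sqrt{\lambda_j}$. Outside $B_{r_j}$ we have $g_j=(1+o(1))\delta$. By Proposition 2.2 and Theorem 1.4(2), $\Omega_j(2\lambda_j)$ has intrinsic diameter $O(\lambda_j)$. So $\Omega_j(r_j)$ has intrinsic diameter $O(r_j)$.

Let $x,y\in\Omega_j(R)$. Replacing the part of the segment $xy$ inside $B_{r_j}$ by a path in $\Omega_j(r_j)$ shows that $d_j(x,y)\le|x-y|+o(1)$. Conversely, the part of any path from $x$ to $y$ lying outside $B_{r_j}$ has Euclidean length at least $|x-y|-2r_j$. So $d_j(x,y)\ge|x-y|-o(1)$. This proves (2), both for the intrinsic distance of $\Omega_j(R)$ and for the distance restricted from $M'_j$.

The volume of $\Omega_j(2\lambda_j)$ is $\lambda_j^nv_j$, which tends to $v$. The $g_j$-volume of $B_R\setminus B_{2\lambda_j}$ tends to $\operatorname{Vol}(B_R)$ by bounded convergence. This proves (3).

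### 4.4. The Proof of Theorem 1.2

It remains to prove (4) and (5).

Suppose $v=\infty$. Let $X_j$ be $\Omega_j(R)$, or the geodesic ball of radius $D>|o|$ about $o$. For almost every $D$ these balls are integral current spaces for all $j$, by the slicing theorem of [AK]. By (2), $X_j$ contains $\Omega_j(2\lambda_j)$ for large $j$.

Since $w\ge\frac12$, the functions $\lambda_jf$ and $\lambda_j\pi_i$, carried to $M_j'$, are bounded and $C$-Lipschitz for $g_j$. Then (4.1) and (4.2) give
$$
d_{\mathcal F}(X_j,\mathbf 0)\ge c'\lambda_j^{n+1}S_j=c'\sqrt{S_j}\longrightarrow\infty .
$$
Since $d_{\mathcal F}(Y,\mathbf 0)\le\mathbf M(Y)<\infty$, the triangle inequality proves (4).

Now suppose $v<\infty$. Choose positive $\epsilon_j\to0$ larger than the error in (2). Attach each $\Omega_j(R)$ to a copy of $B_R$ by declaring the distance from $x\in\Omega_j(R)$ to $y\in B_R$ to be $|x-y|+\epsilon_j$. Measure distances between different $\Omega_j(R)$ through $B_R$. The resulting metric space $Z$ is compact, and we embed it isometrically in $\ell^\infty$.

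The currents $T_j$ of $\Omega_j(R)$ have bounded mass by (3). They have bounded boundary mass by (1) and (4.2). So every subsequence has a further subsequence converging in the flat distance to an integral current $T_\infty$, supported in $B_R\subset Z$.

On each annulus $\{r\le|x|\le R\}$ with $r>0$, the inclusions into $Z$ through $\Omega_j(R)$ are uniformly Lipschitz for large $j$. They converge uniformly to the inclusion through $B_R$. By the continuity property of currents, $T_j(f,\pi)$ converges to $\int_{B_R}f\,d\pi_1\wedge\dots\wedge d\pi_n$ whenever $f$ vanishes near $0\in B_R$.

Hence $T_\infty$ differs from the current of $B_R$ by an integral $n$-current supported at a single point, and such a current is zero. Every subsequential limit is therefore the current of $B_R$, so $d_{\mathcal F}(\Omega_j(R),B_R)\to0$. This proves (5). ∎

**Remark 4.1.** The arguments of this section apply equally to the clouds $\tilde g_j$ themselves. So conclusions (1)–(5) also hold for a sequence of smooth complete metrics on $\mathbb R^n$ with nonnegative scalar curvature and no closed minimal hypersurfaces at all. These metrics are conformally flat when $n\ge4$.
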